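\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{myremark}{\par\medskip$\triangleleft$ Remark:}{$\triangleright$\par\medskip}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\imag}{\mathrm{Im}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\W}{\mathrm{W}}

\title[Solvability of the eikonal problem]{The Exact Solvability Threshold of the Eikonal Problem for the Semiclassical Defocusing Davey-Stewartson II Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The WKB method for the direct spectral transform of the defocusing Davey-Stewartson II equation rests on a complex eikonal problem with a spectral parameter $k$. Assainova, Klein, McLaughlin and Miller solved this problem for $|k|$ above a bound given by Wiener norms of the data. We find the exact threshold for every smooth decaying potential with positive amplitude. Classical solutions are unique for all $k\neq 0$, with no smallness condition. The values of $k$ admitting no $C^2$ solution form, together with the origin, a compact connected set of positive area, whose radius is given by a spectral radius formula. For every radial amplitude and phase we compute this radius in closed form. It equals $\tfrac12$ for the Gaussian, as had been predicted numerically. Without symmetry we estimate the radius from both sides, and for phase-free potentials we find its largest possible growth, with the sharp constant.
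\end{abstract}
\maketitle

\section{Introduction}
The direct spectral transform for the defocusing Davey-Stewartson II equation, in the semiclassical scaling, is built from solutions of the Dirac system
\begin{equation}
\epsilon\delbar\psi_1=\tfrac12 q\psi_2,\qquad \epsilon\del\psi_2=\tfrac12\overline{q}\psi_1,\qquad q=A\ee^{\ii S/\epsilon},
\label{eq:Dirac}
\end{equation}
for which $\psi_1\ee^{-kz/\epsilon}\to1$ and $\psi_2\ee^{-\overline{kz}/\epsilon}\to0$ as $z=x+\ii y\to\infty$. Here $\del=\tfrac12(\partial_x-\ii\partial_y)$, $\delbar=\tfrac12(\partial_x+\ii\partial_y)$, and $k\in\CC$. Assainova, Klein, McLaughlin and Miller \cite{AKMM} introduced a WKB method for the limit $\epsilon\downarrow0$. Its exponent $f=f(z;k)$ has to solve the \emph{eikonal problem}
\begin{equation}
\left[2\delbar f+\ii\delbar S\right]\left[2\del f-\ii\del S\right]=A^2,\qquad g:=f+\tfrac{\ii}{2}S-kz\to0\quad\text{as } z\to\infty.
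\label{eq:eikonal}
\end{equation}
In one dimension the corresponding problem has a global solution without turning points exactly when the spectral parameter lies outside an explicit interval. This paper is about the set that replaces this interval in the plane.

\subsection{Earlier work}
Let $\W$ be the Wiener algebra, normed by the $L^1$ norm of the Fourier transform, scaled so that $\|b\|_\W=b(0)$ when $\hat b\ge0$. As in \cite{AKMM}, a \emph{classical} solution is one of class $C^1(\mathbb{R}^2)$. With the best choice of its free constant, \cite[Theorem 1]{AKMM} gives a classical solution when
\begin{equation}
|k|>k_\W:=\|\del S\|_\W+\|A^2\|_\W^{1/2},
\label{eq:Wiener}
\end{equation}
and shows that it is unique within a ball of $\W$. For $S\equiv0$, both the Gaussian $A=\ee^{-|z|^2}$ and the Lorentzian $A=(1+|z|^2)^{-1}$ have $k_\W=1$. For the Lorentzian, however, \cite{AKMM} contains an explicit solution that is smooth for $|k|>\tfrac12$, and numerical work there predicts the same threshold for the Gaussian. That paper leaves open the true threshold, the existence of solutions outside the ball, and the conjecture that singularities form at a critical value of $|k|$, at least for generic radial potentials. Later work treats \eqref{eq:Dirac} numerically \cite{KMS}, or for large $k$ at fixed $\epsilon$ \cite{KSS}. We know of no published improvement of \eqref{eq:Wiener}.

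For $S\equiv0$, complex solutions of the equation in \eqref{eq:eikonal} were studied by Magnanini and Talenti. They showed that critical points of $\imag f$ propagate along rays \cite{MT1}, and they treated $\re f$ by a degenerate convex variational problem \cite{MT2}. Both ideas reappear in Section~\ref{sec:unique}. Local solutions are constructed by a Legendre transformation in \cite{Magnanini}. From the theory of nonlinear Beltrami equations we borrow the observation that differences of solutions are quasiconformal, so that the gradient at a point depends injectively on the parameter; see Astala, Clop, Faraco and J\"a\"askel\"ainen \cite{ACFJ}. That theory assumes uniform ellipticity, which in our problem is lost at the threshold.

\subsection{Results and outline of the paper}
We call $(A,S)$ \emph{admissible} if $A>0$ and $S$ are real and smooth, and if for some $\nu>1$ they and all their derivatives are $O(|z|^{-\nu})$. This includes Schwartz data and the Lorentzian. (Adding a constant to $S$ only shifts $f$.) Set
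\begin{equation}
\sigma:=\ii\del S,\qquad p:=k-\sigma+\del g,\qquad h:=\delbar g,\qquad \lambda:=\frac{A}{2p}.
\end{equation}
The eikonal equation then reads $4ph=A^2$. Define
\[
\Omega:=\{k\neq0:\ \text{\eqref{eq:eikonal} has a solution in }C^2(\mathbb{R}^2)\},\qquad \Sigma:=\CC\setminus\Omega .
\]
Two derivatives are what the WKB method needs, because its leading amplitude $\alpha_0$ is determined by the transport problem
\begin{equation}
h\,\del(A\alpha_0)+A\,\delbar(p\alpha_0)=0,\qquad \alpha_0\to1\quad\text{as }z\to\infty.
\label{eq:transport}
\end{equation}
Let $\cC=\delbar^{-1}$ be the solid Cauchy transform and $\cB=\del\cC$ the Beurling transform. The formal expansions $1/p=\sum_{n\ge1}G_nk^{-n}$ and $g=\sum_{n\ge1}g_nk^{-n}$ have the coefficients
\begin{equation}
G_1=1,\qquad G_{n+1}=\sigma G_n-\frac14\sum_{j=1}^{n-1}G_j\,\cB(A^2G_{n-j}),\qquad g_n=\frac14\cC(A^2G_n).
\label{eq:recursion}
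\end{equation}

\begin{theorem}
Let $(A,S)$ be admissible.
\begin{enumerate}
\item[(i)] For every $k\neq0$, the eikonal problem has at most one classical solution.
\item[(ii)] The set $\Sigma$ is compact and connected. Every open disk that meets $\Sigma$ meets it in a set of positive area.
\item[(iii)] The critical radius $k_*:=\max_{k\in\Sigma}|k|$ is
\begin{equation}
k_*=\sup_{n\ge1}\big\|\tfrac12AG_n\big\|_\infty^{1/n}=\limsup_{n\to\infty}\|G_n\|_\infty^{1/n}=\limsup_{n\to\infty}\|g_n\|_\infty^{1/n},
\label{eq:radius}
\end{equation}
and $\tfrac12\|A\|_\infty\le k_*\le k_\W$.
\item[(iv)] For $k\in\Omega$ the solution is smooth in $z$ and holomorphic in $k$, and $\|\lambda\|_\infty<1$. As $k$ tends to a nonzero point of $\Sigma$, $\|\lambda\|_\infty\to1$.
\item[(v)] For each $z$ the map $k\mapsto p(z;k)$ is injective on $\Omega$. For each $k\in\Omega$, problem \eqref{eq:transport} has a smooth zero-free solution, given by $\alpha_0^2=k^2p^{-2}\partial_kp$.
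\end{enumerate}
\label{theorem:main}
\end{theorem}

\emph{Thus a smooth global solution exists whenever $|k|>k_*$, and every circle $|k|=R\in(0,k_*]$ contains a point where none exists.} In particular, singularities form for every admissible potential. The last expression in \eqref{eq:radius} justifies the numerical test for the threshold used in \cite[Sections 5.2.2 and 6.1]{AKMM}. The existence statement also holds for the rougher data allowed in \cite[Theorem 1]{AKMM}; see the remark in Section~\ref{sec:proof-main}.

For radial data $A=A(r)$, $S=S(r)$, $r=|z|$, the radius can be found by quadrature. Put
\[
c(r):=\tfrac12rS'(r),\qquad I_r:=[c(r)-rA(r),\,c(r)+rA(r)],\qquad J:=\bigcup_{r\ge0}I_r.
\]
For $t\in J\setminus\{0\}$ let $\rho(t):=\min\{r:t\in I_r\}>0$ be the first turning point, and let
\begin{equation}
\kappa(t):=\frac{|t|}{\rho(t)}\exp\int_0^{\rho(t)}\left(1-\frac{|t-c(s)|}{\sqrt{(t-c(s))^2-s^2A(s)^2}}\right)\frac{\dd s}{s}.
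\label{eq:kappa}
\end{equation}
The integrand is negative, and $\kappa(t)=0$ if the integral diverges.

\begin{theorem}
If $(A,S)$ is admissible and radial, then $\Sigma=\{|k|\le k_*\}$, where
\[
k_*=\sup_{t\in J\setminus\{0\}}\kappa(t)\le\max_r\left(A(r)+\tfrac12|S'(r)|\right).
\]
\label{theorem:radial}
\end{theorem}

\begin{corollary}
Let $S\equiv0$ and let $A$ be admissible, radial and nonincreasing. A $C^2$ solution exists if and only if $|k|>\tfrac12A(0)$. For $|k|<\tfrac12A(0)$ there is no classical solution at all.
\label{corollary:hump}
\end{corollary}

The last theorem locates $k_*$ without symmetry. Put
\[
M:=\|A\|_\infty,\qquad K:=\|\nabla A\|_\infty+\|\nabla^2S\|_\infty,\qquad L:=\ln\left(\ee+\frac{K\|A\|_2}{M^2}\right).
\]

\begin{theorem}
There is an absolute constant $C$ such that, for all admissible data,
\begin{equation}
\left|k_*-\tfrac12\|\nabla S\|_\infty\right|\le CM\sqrt{L}.
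\label{eq:bound1}
\end{equation}
If $S\equiv0$, then also
\begin{equation}
\left|k_*^2-\tfrac12\|\cB(A^2)\|_\infty\right|\le CM^2\sqrt{L}\qquad\text{and}\qquad k_*\le M\left(\sqrt{L/\pi}+C\right).
\label{eq:bound2}
\end{equation}
There are admissible data with $S\equiv0$, with $L$ arbitrarily large, and with $k_*\ge M(\sqrt{L/\pi}-C)$.
\label{theorem:bounds}
\end{theorem}

By contrast, $k_\W/M$ can be exponentially large in $L$. For example, if $A^2=\ee^{-|z|^2}(2+\cos n|z|^2)$ and $S\equiv0$, then $k_\W$ is of order $\sqrt n$, while $L=\ln n+O(1)$ and $k_*\le\sqrt3$.

We point out one limitation. Outside Corollary~\ref{corollary:hump}, nonexistence is proved in the class $C^2$, and we do not decide which points of $\Sigma$ admit a solution that is merely $C^1$. Some do: the Lorentzian solution of \cite{AKMM} is still $C^1$ at $|k|=\tfrac12$.

Section~\ref{sec:unique} proves ellipticity and uniqueness. Theorems~\ref{theorem:main}, \ref{theorem:radial} and \ref{theorem:bounds} are proved in Sections~\ref{sec:set}, \ref{sec:radial} and \ref{sec:bounds} respectively.

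\subsection{Notation and standard facts}
We identify plane vectors with complex numbers, so that $\nabla=2\delbar$ on real functions. By $C_0$ we mean the continuous functions vanishing at infinity. The spaces $C^m$ and $C^{m,\alpha}$ carry their global norms on $\mathbb{R}^2$, and $[\cdot]_\alpha$ is the H\"older seminorm. We use the following facts from \cite[Chapters 4, 5 and 15]{AIM}.
\begin{itemize}
\item If $1<s<2<s'\le\infty$, then $\cC:L^s\cap L^{s'}\to C_0$ is bounded. Note that an admissible $A$ lies in $L^s\cap L^\infty$ for some such $s$.
\item $\cB$ is principal value convolution with $-1/(\pi z^2)$. It is an isometry of $L^2$, its $L^s$ norm tends to $1$ as $s\to2$, and $[\cB b]_{1/2}\le C[b]_{1/2}$ for $b\in L^2$. It is bounded on $X_m:=L^2\cap C^{m,1/2}$.
\item (Schauder estimate.) Let $\|\mu\|_\infty<1$ and $\mu,\varphi\in C^{m,\alpha}$. If $w\in W^{1,2}_{\mathrm{loc}}$ solves $\delbar w-\mu\del w=\varphi$, then the $C^{m,\alpha}$ norm of $\nabla w$ on a unit disk is controlled by that of $\varphi$ and by the $L^2$ norm of $\nabla w$ on the doubled disk.
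\item (Stoilow factorization.) If $\|\mu\|_\infty<1$, a $W^{1,2}_{\mathrm{loc}}$ solution of $\delbar F=\mu\del F$ on $\CC$ is an entire function of a quasiconformal homeomorphism. The latter is a diffeomorphism when $\mu$ is smooth. If $F=z+o(1)$ at infinity, the entire function has degree one. Then $F$ is itself a homeomorphism, and $\del F\neq0$ everywhere when $\mu$ is smooth.
\end{itemize}

\section{Ellipticity and Uniqueness}
\label{sec:unique}
In this section $f=u+\ii v$ is a classical solution of \eqref{eq:eikonal}. Nothing is assumed about its derivatives at infinity. Since $A>0$, the function $p$ has no zeros, and $h=|\lambda|^2\overline{p}$. A direct calculation gives
\begin{equation}
\nabla u+\tfrac{\ii}{2}\nabla S=(1+|\lambda|^2)\overline{p},\qquad \nabla v=\ii(1-|\lambda|^2)\overline{p}.
\label{eq:gradients}
\end{equation}

\subsection{Rays}
A \emph{ray} is an integral curve $\gamma:\mathbb{R}\to\CC$ of the continuous unit field $X:=\overline{p}/|p|$. By Peano's theorem at least one ray passes through each point. By \eqref{eq:gradients}, $v$ is constant on every ray. A \emph{transversal} is a compact segment to which $X$ is nowhere tangent.

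\begin{lemma}
Every ray is injective, meets each transversal at most once, and tends to infinity at both ends.
\label{lemma:rays}
\end{lemma}
\begin{proof}
This is the Poincar\'e--Bendixson argument, which does not need uniqueness of rays. A ray that is not injective contains a simple closed subarc. If an injective ray meets a transversal twice, then the arc between two consecutive meetings and a piece of the transversal form a Jordan curve. In both cases $X$ is never opposite to the tangent of the Jordan curve, even as that tangent turns through the corners. By the theorem of turning tangents, $X$ has winding number $\pm1$ along the curve. This is impossible for a field without zeros. Finally, a ray with a finite limit point would cross a short transversal through that point infinitely often.
\end{proof}

\subsection{Ellipticity of all solutions}
\begin{lemma}
Let $k\neq0$. Then $|\lambda|\le1$, $g=\cC h$, and $p\to k$ as $z\to\infty$. For each $k_0>0$ this convergence is uniform over all classical solutions with $|k|\ge k_0$. If $f$ is of class $C^2$, then $\|\lambda\|_\infty<1$.
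\label{lemma:elliptic}
\end{lemma}
\begin{proof}
\emph{Step 1: direction of the rays.} Rotate the plane so that $k>0$. Then $u=kx+o(1)$ and $v=ky+o(1)$ at infinity. Hence a ray $\gamma$ stays in a strip $|y|<H$, and at both ends $y\to v(\gamma)/k$ and $|x|\to\infty$. We claim that $\gamma$ runs from $x=-\infty$ to $x=+\infty$.

If not, it has subarcs that cross rectangles $[x_1,x_2]\times[-H,H]$ from right to left, with $x_2-x_1$ arbitrarily large. By \eqref{eq:gradients}, the line integral of $\nabla u+\tfrac{\ii}{2}\nabla S$ along such an arc is positive. The term $\nabla u$ contributes $-k(x_2-x_1)+O(1)$. The term $\tfrac{\ii}{2}\nabla S$ contributes $O(1)$, by Green's theorem on the part of the rectangle above the arc. Indeed, $\Delta S$ is integrable over the strip, and $|\nabla S|$ has bounded integral over the three straight sides. This contradiction proves the claim.

\emph{Step 2: $|\lambda|\le1$.} Suppose $|\lambda(z_0)|>1$, and put $z_1:=z_0+\ii\delta X(z_0)$ with $\delta>0$ small. Then $[z_0,z_1]$ is a transversal, and $v(z_1)<v(z_0)$ by \eqref{eq:gradients}. Let $\gamma_j$ be a ray through $z_j$. The curve $\gamma_0$ divides the plane into an upper and a lower region, and by Step 1 the upper one lies on its left. By Lemma~\ref{lemma:rays}, $z_1$ is in the upper region. So is all of $\gamma_1$, because $v$ takes different values on the two rays. But the limiting height $v(z_1)/k$ of $\gamma_1$ is less than that of $\gamma_0$, a contradiction.

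Thus $|h|\le A/2$, and Liouville's theorem gives $g=\cC h$ and $\del g=\cB h$.

\emph{Step 3: behavior at infinity.} We use a Campanato iteration. Let $D_j$ be the disk of radius $2^{-j}$ about $z_0$, and put
\[
\eta:=\sup_{D_0}\left(A+|\nabla A|+|\sigma|+|\nabla\sigma|\right)+\|\del g\|_{L^2(D_0)}.
\]
Splitting $h$ at $|z-z_0|=R\ge2$ bounds the last term by $\|A\|_{L^2(|z-z_0|<R)}+C\|A\|_2/R$. So $\eta\to0$ as $z_0\to\infty$, uniformly in $k$ and $f$.

Write $b_j$ for the mean of a function $b$ over $D_j$, and $e_j(b)$ for the root mean square of $b-b_j$ over $D_j$. For holomorphic $b$ we have $e_{j+1}(b)\le\tfrac12e_j(b)$. The function $\del g-\cB(\chi_{D_j}(h-h_j))$ is holomorphic in $D_j$, and $\cB$ is an isometry. Therefore
\[
e_{j+1}(\del g)\le\tfrac12e_j(\del g)+\tfrac52e_j(h).
\]
As long as $|p_j|\ge k_0/2$, we also have
\[
\left|h-\frac{A^2}{4p_j}\right|=\frac{|h||p-p_j|}{|p_j|}\le\frac{A}{k_0}|p-p_j|,\qquad\text{so}\qquad e_j(h)\le C\eta\,(e_j(p)+2^{-j}),
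\]
where $C$ depends on $k_0$. For small $\eta$ it follows that $e_{j+1}(p)\le\tfrac34e_j(p)+C\eta2^{-j}$. Moreover $|p_{j+1}-p_j|\le2e_j(p)$ and $e_0(p)+|p_0-k|\le C\eta$. By induction $|p_j-k|\le C'\eta$ for all $j$, so the condition $|p_j|\ge k_0/2$ persists. In the limit, $|p(z_0)-k|\le C'\eta$.

\emph{Step 4: strict inequality.} Let $f$ be of class $C^2$ and put $\omega:=1-|\lambda|^2$. By \eqref{eq:gradients}, $\mathrm{div}(\omega\overline{p})=0$. So $\omega$ solves a linear homogeneous differential equation along each ray. By Step 3, $\omega\to1$ at infinity, and hence $\omega$ has no zeros. Thus $\|\lambda\|_\infty<1$.
\end{proof}

\subsection{Uniqueness}
Extend the nonlinearity by setting
\[
T_A(p):=\begin{cases}A^2/(4p),& |p|\ge A/2,\\ \overline{p},& |p|\le A/2.\end{cases}
\]
The real derivative of $T_A$ has norm $1$ inside the disk $|p|<A/2$ and norm less than $1$ outside its closure. Hence $|T_A(p)-T_A(\tilde p)|\le|p-\tilde p|$, with equality only if $p=\tilde p$ or both points lie in the closed disk.

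\begin{lemma}
Let $f$ be a classical solution with $k\neq0$. If $\tilde h\in L^2$ satisfies $\tilde h=T_A(k-\sigma+\cB\tilde h)$, then $\tilde h=h$. In particular, $f$ is the only classical solution.
\label{lemma:unique}
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:elliptic}, every classical solution satisfies $h=T_A(k-\sigma+\cB h)$ and $g=\cC h$. So the second assertion follows from the first.

Put $\tilde p:=k-\sigma+\cB\tilde h$. We have $|h-\tilde h|\le|p-\tilde p|$ pointwise, and the two sides have the same $L^2$ norm. So equality holds almost everywhere. At almost every point, therefore, either $p=\tilde p$ or $|\tilde p|\le|p|=A/2$. In both cases $h-\tilde h=\overline{p-\tilde p}$.

Since $|\tilde h|\le A/2$, the function $w:=\cC(h-\tilde h)$ lies in $C_0$. It satisfies $\delbar w=\overline{\del w}$, so it is real. Its gradient $2\,\overline{p-\tilde p}$ is bounded, and almost everywhere
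\[
X\cdot\nabla w=\frac{2}{|p|}\re\left(\overline{p}(p-\tilde p)\right)\ge0.
\]
Since $X$ is continuous, the mollifications $w_\delta$ satisfy $X\cdot\nabla w_\delta\ge-o(1)$ locally uniformly. Hence $w$ is nondecreasing along every ray. It tends to zero at both ends, so $w\equiv0$.
\end{proof}

\section{The Set of Solvability}
\label{sec:set}
It is convenient to use the variable $\zeta=1/k$. Put $\hat\Omega:=\{0\}\cup\{1/k:k\in\Omega\}$, set $g=h=0$ at $\zeta=0$, and let
\[
G(z;\zeta):=\frac1p=\frac{\zeta}{1-\zeta\sigma+\zeta\cB h}.
\]
We will use two identities that follow from $4ph=A^2$. If $\tilde h,\tilde p,\tilde\lambda$ belong to a second parameter $\tilde k$, then
\begin{equation}
h-\tilde h=-\lambda\tilde\lambda\,(p-\tilde p).
\label{eq:k-difference}
\end{equation}
If $b_a:=b(\cdot+a)$ and $\delta_ab:=b_a-b$, then
\begin{equation}
\delta_ah=-\lambda\lambda_a\left(\cB\delta_ah-\delta_a\sigma\right)+\tfrac12(\lambda+\lambda_a)\delta_aA.
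\label{eq:z-difference}
\end{equation}

\subsection{Continuation in $k$}
\begin{lemma}
If $k_j\in\Omega$, $k_j\to k\neq0$, and $\|\lambda(\cdot\,;k_j)\|_\infty\le\theta<1$, then $k\in\Omega$. For every $k\in\Omega$, the function $g$ is smooth and all its derivatives are bounded.
\label{lemma:closed}
\end{lemma}
\begin{proof}
By the uniformity in Lemma~\ref{lemma:elliptic}, $|\lambda(\cdot\,;k_j)|\le CA$ with $C$ independent of $j$. Hence \eqref{eq:k-difference} gives
\[
(1-\theta^2)\|h(\cdot\,;k_j)-h(\cdot\,;k_l)\|_2\le C|k_j-k_l|.
\]
Let $h$ be the $L^2$ limit, $g:=\cC h$, and $p:=k-\sigma+\cB h$. Then $4ph=A^2$ and $|\lambda|\le\theta$ almost everywhere.

Choose $s>2$ with $\theta^2\|\cB\|_{L^s\to L^s}<1$. Since $|h|\le A/2$, we have $h\in L^s$, and \eqref{eq:z-difference} gives $\|\delta_ah\|_s\le C|a|$. Thus $h,\cB h\in W^{1,s}$. So $p$ is H\"older continuous and tends to $k$. As $|p|\ge A/2$, it is bounded away from zero. If a prime denotes $\partial_x$ or $\partial_y$, then
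\[
\delbar g'+\lambda^2\del g'=\lambda A'+\lambda^2\sigma'.
\]
Repeated use of the Schauder estimate bounds all derivatives of $g$. So $k\in\Omega$. Taking a constant sequence proves the second assertion.
\end{proof}

\begin{lemma}
The set $\hat\Omega$ is open. On it, $g$ and $G-\zeta$ are holomorphic functions of $\zeta$ with values in $C_0\cap C^m$, for every $m$. For each $z$, the function $G(z;\cdot)$ is injective on $\hat\Omega$.
\label{lemma:open}
\end{lemma}
\begin{proof}
The map
\[
(\zeta,h)\mapsto h-\frac{\zeta A^2}{4(1-\zeta\sigma+\zeta\cB h)}
\]
is holomorphic from a neighborhood of each solution in $\CC\times X_m$ to $X_m$. Its derivative in $h$ is $1+\lambda^2\cB$. This operator is invertible on $L^2$ because $\|\lambda\|_\infty<1$, and then on $X_m$ by the Schauder estimate. The implicit function theorem proves the first two assertions, since Lemma~\ref{lemma:unique} identifies the branches obtained for different $m\ge1$.

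For distinct $k,\tilde k\in\Omega$ put
\begin{equation}
F:=z+\frac{g-\tilde g}{k-\tilde k}.\qquad\text{Then}\qquad \del F=\frac{p-\tilde p}{k-\tilde k},\qquad\delbar F=-\lambda\tilde\lambda\,\del F,
\label{eq:F}
\end{equation}
by \eqref{eq:k-difference}. Since $F=z+o(1)$, it is a homeomorphism with $\del F\neq0$. So $p\neq\tilde p$ everywhere. Finally, $G$ vanishes only at $\zeta=0$.
\end{proof}

The next lemma says that $g$ cannot be continued analytically into $\Sigma$, even in the supremum norm.

\begin{lemma}
Let $D$ be an open disk centered at $\zeta_0\in\hat\Omega$. If the Taylor series of $g$ at $\zeta_0$ converges in $C_0$ throughout $D$, then $D\subset\hat\Omega$.
\label{lemma:boundary}
\end{lemma}
\begin{proof}
Let $c_n$ be the Taylor coefficients and $R$ the radius of $D$. Fix $r>0$ such that the disk of radius $r$ about $\zeta_0$ lies in $\hat\Omega$. By Lemma~\ref{lemma:open}, $\limsup\|c_n\|_{C^m}^{1/n}\le1/r$ for every $m$. The interpolation inequality $\|b\|_{C^2}\le C_m\|b\|_\infty^{1-2/m}\|b\|_{C^m}^{2/m}$ gives
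\[
\limsup_{n\to\infty}\|c_n\|_{C^2}^{1/n}\le R^{-1+2/m}r^{-2/m}.
\]
Letting $m\to\infty$, we see that the series converges in $C_0\cap C^2$ on $D$. By the identity theorem its sum satisfies $4\delbar g\,(1-\zeta\sigma+\zeta\del g)=\zeta A^2$ there.
\end{proof}

\subsection{The critical radius and the structure of $\Sigma$}
\label{sec:proof-main}
\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Part (i) is Lemma~\ref{lemma:unique}. Part (iv) follows from Lemmas~\ref{lemma:elliptic}, \ref{lemma:closed} and \ref{lemma:open}. The set $\Sigma$ is compact because $\hat\Omega$ is open and contains $0$.

\emph{Part (v).} Injectivity was proved in Lemma~\ref{lemma:open}. It implies that $\partial_\zeta G=k^2p^{-2}\partial_kp$ has no zeros. This function tends to $1$ as $z\to\infty$, so it has a smooth square root $\alpha_0$ tending to $1$. Differentiating $\delbar p=\del h-\delbar\sigma$ in $k$ gives $\delbar(p^2\alpha_0^2)+\tfrac14\del(A^2\alpha_0^2)=0$. This is \eqref{eq:transport} multiplied by $2p\alpha_0/A$.

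\emph{Part (iii).} The Taylor coefficients of $G$ and $g$ at $\zeta=0$ are given by \eqref{eq:recursion}, because $G\cdot(k-\sigma+\tfrac14\cB(A^2G))=1$. Lemma~\ref{lemma:open} gives $\limsup\|G_n\|_\infty^{1/n}\le k_*$. Since $|AG/2|=|\lambda|<1$ for $|k|>k_*$, Cauchy's estimate gives $\|AG_n/2\|_\infty\le k_*^n$. Conversely,
\[
\|g_n\|_\infty\le C\|AG_n\|_\infty\le CM\|G_n\|_\infty,
\]
and Lemma~\ref{lemma:boundary} gives $k_*\le\limsup\|g_n\|_\infty^{1/n}$. This proves \eqref{eq:radius}. The term $n=1$ shows that $k_*\ge\tfrac12\|A\|_\infty$.

For the upper bound we majorize as in \cite[Section 3.3.1]{AKMM}. The operator $\cB$ is an isometry of $\W$. So the norms of the $G_n$ in the algebra $\CC\oplus\W$ are at most the coefficients of the solution $Y=k^{-1}+\cdots$ of
\[
Y\cdot\left(k-\|\sigma\|_\W-\tfrac14\|A^2\|_\W Y\right)=1.
\]
This solution is holomorphic for $|k|>k_\W$. Hence $k_*\le k_\W$.

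\emph{Part (ii): connectedness.} It suffices to show that $\hat\Omega$ contains the interior $U$ of every smooth Jordan curve $\Gamma\subset\hat\Omega$. Let $\zeta\in U\cap\hat\Omega$. By injectivity, the winding number of $G(z;\Gamma)$ about $G(z;\zeta)$ is defined for every $z$, and so it is independent of $z$. It equals $1$, because $G(z;\cdot)$ tends to the identity as $z\to\infty$. Thus $G(z;\zeta)$ lies in the convex hull of $G(z;\Gamma)$, and
\[
\|\lambda(\cdot\,;\zeta)\|_\infty\le\max_{\zeta'\in\Gamma}\|\lambda(\cdot\,;\zeta')\|_\infty<1.
\]
By Lemma~\ref{lemma:closed}, $U\cap\hat\Omega$ is closed in $U$. It is also open and nonempty, so it equals $U$.

\emph{Part (ii): area.} Suppose an open disk $D$ meets $\Sigma$ in a nonempty null set. The set $\Sigma$ is connected and $k_*>0$, so $\Sigma$ has no isolated points. After shrinking $D$ we may therefore assume $0\notin\overline{D}$. We claim that the maps \eqref{eq:F} satisfy $|F-z|\le C$ uniformly for $k,\tilde k\in D\cap\Omega$.

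By Lemma~\ref{lemma:elliptic} there is $R$, independent of $k$ and $\tilde k$, such that $\mu:=-\lambda\tilde\lambda\chi_{|z|>R}$ obeys $|\mu|\le\min(\tfrac12,CA^2)$. Then $F_0:=z+\cC(1-\mu\cB)^{-1}\mu$ is a homeomorphism with $\delbar F_0=\mu\del F_0$. Estimating the Neumann series in $L^s$, for $s$ slightly below and slightly above $2$, gives $|F_0-z|\le C$. Hence $H:=F\circ F_0^{-1}$ is a homeomorphism of $\CC$ that is conformal outside a disk $|w|\le R'$ of fixed radius, with $H(w)=w+O(1/w)$. By the classical bound on the omitted set of such a map \cite[Chapter 2]{Duren}, $|H|\le2R'$ on that disk. The maximum principle then gives $|H(w)-w|\le3R'$ everywhere. The claim follows.

So $k\mapsto g(z;k)$ is Lipschitz on the dense subset $D\cap\Omega$ of $D$, uniformly in $z$. Its Lipschitz extension satisfies the Cauchy--Riemann equation almost everywhere. It is therefore holomorphic in $D$, and it is bounded uniformly in $z$. Apply Cauchy's estimates and Lemma~\ref{lemma:boundary} at a point of $\Omega$ close to a point of $D\cap\Sigma$. This places the latter point in $\Omega$, a contradiction.
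\end{proof}

\begin{myremark}
Assume only the hypotheses of \cite[Theorem 1]{AKMM}: $A^2\in L^s\cap\W$ for some $s\in[1,2)$, $S\in C^1(\mathbb{R}^2)$ and $\del S\in\W$. Then a classical solution exists for $|k|>R:=\limsup\|G_n\|_\infty^{1/n}$, and $R\le k_\W$ by the majorant above. Indeed, put $G:=\sum G_nk^{-n}$ and $h:=A^2G/4$. The series for $\cB h$ converges absolutely in $L^2$. So for almost every $z$ we have $G\cdot(k-\sigma+\cB h)=1$ for all $|k|>R$. By continuity in $z$ and Hurwitz's theorem, $G(z;\cdot)$ has no zeros in $|k|>R$ for any $z$. Hence $\cB h=1/G-k+\sigma$ is continuous, and $g=\cC h$ gives a classical solution.
\end{myremark}

\subsection{Example: elongated Gaussians}
Let $S\equiv0$ and $A=\ee^{-x^2-\delta^2y^2}$, so that $k_\W=\|A\|_\infty=1$. In the variables $(x,\delta y)$ the operator $\cB$ has the multiplier $(\xi_x-\ii\delta\xi_y)/(\xi_x+\ii\delta\xi_y)$. So it tends strongly to the identity on $\W$ as $\delta\downarrow0$. By \eqref{eq:recursion}, each $G_n(0)$ tends to the corresponding coefficient of $2(\sqrt{k^2+1}-k)$, a function with branch points at $k=\pm\ii$. The first formula in \eqref{eq:radius} now gives $k_*\to1$. Thus \eqref{eq:Wiener} cannot be improved by a constant factor for all potentials, and the common threshold $\tfrac12$ of the Gaussian and the Lorentzian is not a consequence of their equal norms alone.

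\section{Radial Potentials}
\label{sec:radial}
Let $(A,S)$ be radial and write $z=r\ee^{\ii\phi}$. Rotating a solution gives a solution, so $\Sigma$ is invariant under rotations and $f(r\ee^{\ii\phi};k)=f(r;k\ee^{\ii\phi})$. Since $\Sigma$ is connected and contains $0$, it is the disk $|k|\le k_*$.

\subsection{Solution by complex characteristics}
For $t\in\CC\setminus I_r$ let
\[
Q(r,t):=\sqrt{(t-c(r))^2-r^2A(r)^2},
\]
with the branch for which $Q\sim t$ at infinity. Equivalently,
\begin{equation}
t-c=\tfrac12rA\,(w+w^{-1}),\qquad Q=\tfrac12rA\,(w-w^{-1}),\qquad|w|>1.
\label{eq:Joukowski}
\end{equation}
In particular $Q_t=(w^2+1)/(w^2-1)$ has positive real part. The set $J_r:=\bigcup_{0\le s\le r}I_s$ is a compact interval containing $0$. For $r>0$ and $t\notin J_r$ define
\begin{equation}
\Phi_r(t):=\frac{\ii t}{r}\exp\int_0^r\left(1-Q_t(s,t)\right)\frac{\dd s}{s}.\qquad\text{Then}\qquad r\partial_r\Phi_r=-Q_t\Phi_r.
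\label{eq:Phi}
\end{equation}
As in Loewner's equation, the sign of $\re\,Q_t$ makes $|\Phi_r(t)|$ decreasing in $r$. For $t\in J\setminus\{0\}$, comparison with \eqref{eq:kappa} shows that
\begin{equation}
\Phi_r(t)\to\ii\,\mathrm{sgn}(t)\kappa(t)\qquad\text{as }r\uparrow\rho(t).
\label{eq:Phi-limit}
\end{equation}

For $|\xi|>k_*$ put $\ell(r,\xi):=-\ii\xi\,\partial_\xi f(r;\xi)$. This is $-f_\phi$ at $z=r$, $k=\xi$. At that point, in polar coordinates,
\[
2rp=rf_r+\ii(\ell-c),\qquad 2rh=rf_r-\ii(\ell-c).
\]
So \eqref{eq:Joukowski} holds with $t=\ell$, $Q=-\ii rf_r$ and $w=-\ii/\lambda$; here $|w|>1$ by Theorem~\ref{theorem:main}. Therefore
\begin{equation}
\ell(r,\xi)\notin I_r,\qquad rf_r=\ii Q(r,\ell),\qquad r\ell_r=Q_t(r,\ell)\,\xi\ell_\xi,
\label{eq:ell}
\end{equation}
where the last equation follows from the second on applying $-\ii\xi\partial_\xi$.

\begin{lemma}
If $t\notin J_r$ and $|\Phi_r(t)|>k_*$, then $\ell(r,\Phi_r(t))=t$.
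\label{lemma:characteristics}
\end{lemma}
\begin{proof}
By monotonicity, $\tau(s):=\ell(s,\Phi_s(t))$ is defined for $0<s\le r$. By \eqref{eq:Phi} and \eqref{eq:ell},
\[
s\tau'=\xi\ell_\xi\cdot\left(Q_t(s,\tau)-Q_t(s,t)\right),\qquad\xi=\Phi_s(t).
\]
Both $\ell$ and $\xi\ell_\xi$ equal $-\ii s\xi+O(1/\xi)$ as $\xi\to\infty$, uniformly in $s$. Since $s\Phi_s(t)\to\ii t$, both tend to $t$ as $s\downarrow0$. Also $Q_{tt}=-s^2A^2/Q^3=O(s^2)$ near $t$. Hence $|\tau'|\le Cs|\tau-t|$ for small $s$. Gronwall's inequality gives $\tau=t$ for small $s$, and uniqueness for the differential equation extends this to $s=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:radial}]
Let $\kappa_*:=\sup\kappa$. The stated bound on $\kappa_*$ holds because $\kappa(t)\le|t|/\rho(t)$ and $t\in I_{\rho(t)}$.

Suppose $\kappa(t)>k_*$ for some $t$. Lemma~\ref{lemma:characteristics} then applies for all $r<\rho(t)$. Letting $r\uparrow\rho(t)$ and using \eqref{eq:Phi-limit}, we find that $\ell(\rho(t),\cdot)$ takes the value $t\in I_{\rho(t)}$. This contradicts \eqref{eq:ell}. So $\kappa_*\le k_*$.

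For the converse, fix $r>0$. We claim that
\begin{equation}
\limsup_{t\to t_0}|\Phi_r(t)|\le\kappa_*\qquad\text{for all }t_0\in J_r.
\label{eq:boundary-values}
\end{equation}
Let $t_0\neq0$ and $s<\rho(t_0)\le r$. Then $|\Phi_r(t)|\le|\Phi_s(t)|\to|\Phi_s(t_0)|$, and \eqref{eq:boundary-values} follows on letting $s\uparrow\rho(t_0)$. To treat $t_0=0$, choose $C$ with $I_s\subset[-Cs,Cs]$ for all $s$. For small $t$ and $s=|t|/(2C)$, formula \eqref{eq:Phi} gives $|\Phi_r(t)|\le|\Phi_s(t)|=O(1)$. Let $\mathcal{G}$ be the Green function of $\CC\setminus J_r$ with pole at infinity. Then $\ln|\Phi_r|-\mathcal{G}$ is harmonic, also at infinity, and bounded above. The maximum principle with one exceptional boundary point gives $|\Phi_r|\le\kappa_*\ee^{\mathcal{G}}$. This proves \eqref{eq:boundary-values} at $t_0=0$.

Let $R>\kappa_*$. By \eqref{eq:boundary-values}, $\Phi_r$ is a proper map from $\{|\Phi_r|>R\}\cup\{\infty\}$ to $\{|\xi|>R\}\cup\{\infty\}$. Its only pole is simple, so it is a conformal bijection. Its inverse avoids $I_r$, and by Lemma~\ref{lemma:characteristics} it agrees with $\ell(r,\cdot)$ near infinity. By \eqref{eq:Joukowski}, the function $\lambda(r;\cdot)=-\ii/w$ therefore continues holomorphically to $|\xi|>R$ with modulus less than $1$. Cauchy's estimate gives $|AG_n/2|\le R^n$ at $z=r$. By rotation and continuity this holds for all $z$. Now \eqref{eq:radius} gives $k_*\le R$.
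\end{proof}

The proof also yields the solution itself. For $|k|>k_*$,
\[
f_\phi=-t\quad\text{and}\quad rf_r=\ii Q(r,t),\qquad\text{where } t=\Phi_r^{-1}(k\ee^{\ii\phi}).
\]

\subsection{Nonincreasing amplitudes with $S\equiv0$}
\begin{proof}[Proof of Corollary~\ref{corollary:hump}]
Write $\rho=\rho(t)$. Then $|t|=\rho A(\rho)$, and $A(s)\ge A(\rho)$ for $s<\rho$. Hence
\[
\kappa(t)\le A(\rho)\exp\int_0^1\left(1-\frac{1}{\sqrt{1-s^2}}\right)\frac{\dd s}{s}=\tfrac12A(\rho)\le\tfrac12A(0).
\]
Together with the lower bound in Theorem~\ref{theorem:main}(iii), this gives $k_*=\tfrac12A(0)$. At $k=0$ there is no classical solution, since $u\in C_0$ would have a critical point, contrary to \eqref{eq:gradients}.

Now let $0<2|k|<A(0)$, and let $D$ be the disk $\{A>2|k|\}$. For large $j$ choose a smooth nondecreasing function $\chi_j$ that is the identity on $[0,2|k|-2/j]$ and equals a constant $a_j<2|k|$ on $[2|k|-1/j,\infty)$. The amplitudes $A_j:=\chi_j\circ A$ are admissible and nonincreasing, and they converge to $\min(A,2|k|)$ in $L^2$. Since $|k|>a_j/2$, the problem for $A_j$ has a smooth solution at $k$. Denote its associated functions by $h^{(j)}$ and $p^{(j)}$.

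On $D$ the amplitude $A_j$ is constant. There \eqref{eq:Phi} integrates to $\Phi_r(t)=\ii(t+Q)/(2r)$. Also $2zp^{(j)}=\ii(t+Q)$ when $\Phi_r(t)=k\ee^{\ii\phi}$. So on $D$ we have $p^{(j)}=k$ and $h^{(j)}=a_j^2/(4k)\to\overline{k}=T_A(k)$. Off $D$ we use $|T_{A_j}-T_A|\le|A_j-A|$. It follows that
\[
h^{(j)}-\mathcal{T}h^{(j)}\to0\quad\text{in }L^2,\qquad\text{where }\mathcal{T}b:=T_A(k+\cB b).
\]
The sequence $h^{(j)}$ is bounded in $L^2$; pass to a subsequence with weak limit $\tilde h$. The map $\mathcal{T}$ is $1$-Lipschitz on $L^2$, so Browder's demiclosedness argument applies:
\[
\|h^{(j)}-\tilde h\|_2^2+\|\tilde h-\mathcal{T}\tilde h\|_2^2=\|h^{(j)}-\mathcal{T}\tilde h\|_2^2+o(1)\le\|h^{(j)}-\tilde h\|_2^2+o(1).
\]
Thus $\tilde h=\mathcal{T}\tilde h$. Moreover $\cB\tilde h=0$ on $D$. If the problem for $A$ had a classical solution, Lemma~\ref{lemma:unique} would give $p=k$ on $D$. Then $|\lambda|>1$ on $D$, contrary to Lemma~\ref{lemma:elliptic}.
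\end{proof}

\section{The Size of the Critical Radius for General Potentials}
\label{sec:bounds}
The eikonal problem is unchanged if $A$, $S$, $f$ and $k$ are multiplied by the same positive constant. It is also unchanged if $A(z),S(z),f(z)$ are replaced by $A(az),S(az)/a,f(az)/a$ with $a>0$. Both operations preserve $L$. We may therefore assume
\[
M=K=1,\qquad\|A\|_2\le N:=\ee^L.
\]
All constants in this section are absolute.

\subsection{A bilinear estimate}
The first bound below is the usual logarithmic estimate for a singular integral. In the second, two terms of size $L^2$ cancel, much as in Cotlar's identity for the Hilbert transform.

\begin{lemma}
If $\|b\|_\infty\le1$, $[b]_{1/2}\le1$ and $\|b\|_2\le N$, then
\[
\|\cB b\|_\infty\le CL\qquad\text{and}\qquad\left\|(\cB b)^2-2\cB(b\,\cB b)\right\|_\infty\le CL.
\]
\label{lemma:bilinear}
\end{lemma}
\begin{proof}
By translation it suffices to work at $z=0$. Let $m:=\lceil\log_2N\rceil$. A smooth dyadic partition of unity gives $b=\sum_{j=0}^mb_j$, where $b_j$ vanishes for $|z|>2^{j+1}$ if $j<m$, and for $|z|<2^{j-1}$ if $j>0$. The pieces are uniformly bounded in $C^{0,1/2}$, and $\|b_j\|_2\le C2^j$. Put
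\[
\beta_j:=\cB b_j(0),\qquad I_{jl}:=\cB(b_j\,\cB b_l)(0).
\]
Then $\beta_j=O(1)$, by the H\"older bound if $j=0$ and by the Cauchy--Schwarz inequality if $j>0$. This proves the first estimate. For the second there are three cases.
\begin{itemize}
\item If $|j-l|\le2$, then $I_{jl}=O(1)$. For $j>0$ this follows from $|I_{jl}|\le\|z^{-2}b_j\|_2\|b_l\|_2\le C2^{l-j}$. For $j=0$ it holds because $b_0\,\cB b_l$ is bounded in $X_0$.
\item If $j\ge l+3$, then $|\cB b_l|\le C4^l|z|^{-2}$ on the support of $b_j$. So $I_{jl}=O(4^{l-j})$.
\item If $l\ge j+3$, then $\cB b_l$ is holomorphic in $|z|<2^{l-1}$ and has $L^2$ norm at most $C2^l$. So $|\cB b_l-\beta_l|\le C2^{-l}|z|$ on the support of $b_j$, and $I_{jl}=\beta_j\beta_l+O(2^{j-l})$.
\end{itemize}
Summing, $2\sum_{j,l}I_{jl}=2\sum_{l\ge j+3}\beta_j\beta_l+O(m)=(\sum_j\beta_j)^2+O(m)$.
\end{proof}

\subsection{Two-sided bounds}
\begin{proof}[Proof of Theorem~\ref{theorem:bounds}]
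For $k\in\Omega$ put $d=d(k):=\inf_z|p(z;k)|$, a continuous function of $k$. Then $|\lambda|\le1/(2d)$, $|h|\le1/(4d)$ and $\|h\|_2\le N/(4d)$. Using \eqref{eq:z-difference} for $|a|\le1$, and the bound on $|h|$ for $|a|>1$, we get
\[
[h]_{1/2}\le\frac{C}{d^2}\left([h]_{1/2}+1\right)+\frac{C}{d}.
\]
The left side is finite. So there is an absolute constant $d_0\ge1$ such that $[h]_{1/2}\le C/d$ whenever $d\ge d_0$. Lemma~\ref{lemma:bilinear} then applies to a fixed multiple of $d\cdot h$. We always have $p-k+\sigma=\cB h$. If $S\equiv0$, then $A^2=4h(k+\cB h)$, and so
\[
p^2-k^2-\tfrac12\cB(A^2)=(\cB h)^2-2\cB(h\,\cB h).
\]
We treat both cases together. Let $(n,\tau):=(1,\sigma)$, or let $(n,\tau):=(2,-\tfrac12\cB(A^2))$ if $S\equiv0$. We have shown that $\|p^n-k^n+\tau\|_\infty\le CL/d^n$ whenever $d\ge d_0$. Take $E:=C_1\sqrt{L}$ with $C_1\ge d_0^2$ sufficiently large. Then
\begin{equation}
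d^n\ge E\quad\Longrightarrow\quad\|p^n-k^n+\tau\|_\infty\le E.
\label{eq:bootstrap}
\end{equation}

\emph{Upper bound.} Let $\beta:=\|\tau\|_\infty$ and $V:=\{k:|k|^n>\beta+2E\}$. Consider the set of $k\in V\cap\Omega$ with $d^n\ge E$. It contains all large $k$. It is closed in $V$ by Lemma~\ref{lemma:closed}, since $|\lambda|\le\tfrac12$ on it. It is open, since on it \eqref{eq:bootstrap} gives $d^n\ge|k|^n-\beta-E>E$. So it is all of $V$, and $k_*^n\le\beta+2E$.

\emph{Lower bound.} Choose $z_0$ with $|\tau(z_0)|=\beta$, and set $P(w):=p(z_0;k)^n$ for $w=k^n$. By Theorem~\ref{theorem:main}, $P$ is holomorphic, injective and zero-free on $|w|>k_*^n$. For $n=2$ we use here that $p$ is odd in $k$, which follows from uniqueness. Choose $w_1$ with $|w_1|=\beta+4E$ and $|w_1-\tau(z_0)|=4E$. The conclusion of \eqref{eq:bootstrap} holds for $|w-w_1|<2E$. Hence $|P(w_1)|\le5E$, and Cauchy's estimate gives $|P'(w_1)|\ge\tfrac12$. By Koebe's one-quarter theorem,
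\[
|w_1|-k_*^n\le\frac{4|P(w_1)|}{|P'(w_1)|}\le40E.
\]
Thus $|k_*^n-\beta|\le36E$. This proves \eqref{eq:bound1} and the first estimate in \eqref{eq:bound2}.

\emph{The sharp constant.} Consider $\cB(A^2)(z)=-\pi^{-1}\,\mathrm{p.v.}\iint A(z+w)^2w^{-2}\,\dd^2w$. The regions $|w|<1$ and $|w|>N$ contribute $O(1)$. Since $0\le A^2\le1$, the component of the remaining contribution in any direction is at most
\[
\frac1\pi\int_1^N\frac{\dd r}{r}\int_0^{2\pi}\max(\cos2\phi,0)\,\dd\phi=\frac{2L}{\pi}.
\]
Hence $k_*^2\le L/\pi+C\sqrt{L}$, which gives the second estimate in \eqref{eq:bound2}.

For sharpness let $U_R:=\{z:|y|<|x|,\ |z|<R\}$ with $R$ large. Let $\varphi\ge0$ be a fixed mollifier supported in the unit disk, and put $A:=\chi_{U_R}*\varphi+R^{-1}\ee^{-|z|^2}$. Then $M=1+O(1/R)$, $K$ is comparable to $1$, and $L=\ln R+O(1)$. Up to a term $O(\ee^{-|z|^2})$, the bounded function $A^2-\chi_{U_R}$ is supported within distance $1$ of the boundary of $U_R$. So its integral against $w^{-2}$ over $|w|>1$ is $O(1)$. Therefore $|\cB(A^2)(0)|=\tfrac2\pi\ln R+O(1)$. The first estimate in \eqref{eq:bound2} now gives $k_*\ge M(\sqrt{L/\pi}-C)$.
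\end{proof}

\end{document}
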